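\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Classification of coupled Li\'enard type oscillators with amplitude independent periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlocal transformation turns $N$ harmonic oscillators into $N$ Li\'enard type oscillators coupled through one function $f$. Their phases always advance uniformly, but periodicity of the motion has been established only for special choices of $f$. We determine, for every $N$ and every set of commensurate frequencies, all analytic $f$ for which the system is isochronous at every coupling strength. They form two families: the homogeneous polynomials without resonant monomials, and the odd functions of one normal mode. Any other $f$ is isochronous for at most finitely many coupling strengths. If the frequencies are equal or $f$ is weighted homogeneous, no nonzero exceptional strength exists.
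\end{abstract}

\begin{keyword}
Nonlinear oscillators, isochronous systems, centre problem, resonance
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec1}

The modified Emden equation
\begin{equation}
\ddot x+3x\dot x+x^3+\omega^2x=0
\end{equation}
is a standard example of a nonlinear oscillator whose period does not depend on its amplitude \cite{CSL}. It is the case $f=x$ of
\begin{equation}
\ddot x+(2f+xf')\dot x+(f^2+\omega^2)x=0,\label{scalar}
\end{equation}
which arises from $\ddot U+\omega^2U=0$ through $U=x\exp\int f(x)\,dt$. The phase of (\ref{scalar}) advances uniformly for every $f$. Whether the amplitude returns after one turn is a separate question. For analytic $f$ and small amplitudes it does so exactly when $f$ is odd. We refer to \cite{Sab,CD} for the theory of scalar isochronous Li\'enard equations and to \cite{IR,CR} for the solvable case $f=x^q$.

Chandrasekar, Sheeba, Gladwin Pradeep, Divyasree and Lakshmanan \cite{source} applied the same transformation to $N$ oscillators. With a common function $f(x_1,\dots,x_N)$ and a coupling strength $\mu$, their system is
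\begin{equation}
\ddot x_j+2\mu f\dot x_j+\mu(\nabla f\cdot\dot x)x_j+\mu^2f^2x_j+\omega_j^2x_j=0,
\quad j=1,\dots,N.\label{sys}
\end{equation}
They solved it for
\begin{equation}
f=\sum_{j=1}^N\gamma_jx_j^q\label{known}
\end{equation}
and obtained periodic motion for odd $q$ and commensurate frequencies. They called the remaining systems almost integrable, studied one of them numerically, and asked which other nonlinearities can be analysed. The case $q=1$ had been solved in \cite{GP09}, and the reduction to one first order equation appears in \cite{GP10}. Parkavi et al.\ \cite{Parkavi} later added velocity dependent terms to (\ref{known}) and proposed the vanishing of the mean of $f$ as a criterion for periodicity. These works provide examples. To our knowledge, no classification has been given for any $N\ge2$.

In this paper we give such a classification for all $N$, all commensurate frequencies and all analytic $f$. It is complete apart from a finite set of values of $\mu$ for each $f$ and each set of frequencies. For equal frequencies it holds at every $\mu\ne0$.

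Our question is a parametric centre problem in the sense of Briskin, Fran\c{c}oise and Yomdin \cite{BFY}, who related such problems to the vanishing of moments. Pakovich \cite{Pak17} used moments to solve the problem for the cubic Abel equation with real polynomial coefficients. Here the equation has trigonometric coefficients and arbitrarily many terms, and moments do not suffice. For example, the moments (\ref{mom}) below all vanish for $f=x_1+x_2^3$ and $(\omega_1,\omega_2)=(5,7)$. We therefore use periodicity conditions of high order, chosen so that a large prime divides the denominator of one explicit contribution more often than that of any other. Reduction modulo large primes has been applied to moments in \cite{FPYZ}, and the use of doubly transitive monodromy groups in moment problems is due to Pakovich \cite{Pak13}.

In Sec.~\ref{sec2} we describe two isochronous families and state the classification. Section~\ref{sec3} gives the conditions for periodicity, which we solve for equal frequencies in Sec.~\ref{sec4}. The method of large primes is set up in Sec.~\ref{sec5} and applied to arbitrary commensurate frequencies in Sec.~\ref{sec6}. In Sec.~\ref{sec7} we return to the systems of \cite{source}, and Sec.~\ref{sec8} contains our conclusions.

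\section{Coupled Li\'enard type oscillators and two isochronous families}
\label{sec2}

Let $f$ be real analytic near the origin, with $f(0)=0$, and let $\omega_j>0$. We call (\ref{sys}) \emph{isochronous} if all solutions with sufficiently small initial data are periodic. The system is equivalent to
\[
\dot x_j=\omega_jy_j-\mu fx_j,\qquad \dot y_j=-\omega_jx_j-\mu fy_j .
\]
Its solutions are therefore $x=\rho(t)u(t)$, where $\ddot u_j+\omega_j^2u_j=0$ and
\begin{equation}
\dot\rho=-\mu\rho f(\rho u(t)).\label{rho}
\end{equation}
The $j$th phase rotates at the rate $\omega_j$, so isochronicity requires commensurate frequencies. After rescaling $t$ and $\mu$, we take the $\omega_j$ to be integers.

By uniqueness, $\rho(t+2\pi)-\rho(t)$ vanishes identically or nowhere, and it must vanish somewhere if $\rho$ is periodic. Thus (\ref{sys}) is isochronous exactly when the return map $\rho(0)\mapsto\rho(2\pi)$ is the identity near $0$ for every $u$. This happens in the following two situations.

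\medskip
\noindent{\bf (i) Nonresonant forms.} Call $x_1^{m_1}\cdots x_N^{m_N}$ \emph{resonant} if $\sum_js_j\omega_j=0$ for some $s_j\in\{-m_j,-m_j+2,\dots,m_j\}$. Different monomials scale differently with the amplitudes of the $u_j$. Hence a form (homogeneous polynomial) has zero mean along every $u$ exactly when it has no resonant monomial. For a form of degree $k$, Eq.~(\ref{rho}) is of Bernoulli type, as in \cite{source}, and
\begin{equation}
x(t)=u(t)\Big[1+k\mu\int_0^tf(u(t'))\,dt'\Big]^{-1/k}.
\end{equation}
So a form gives an isochronous system for $\mu\neq0$ if and only if it is nonresonant.

\medskip
\noindent{\bf (ii) Odd functions of a normal mode.} By a \emph{normal mode} we mean a nonzero linear form $L(x)$ whose variables all have the same frequency. Let $f=\phi(L(x))$ with $\phi$ odd. The function $L(u(t))$ is a pure harmonic, so it is odd about some time $t_0$. Then $\rho(2t_0-t)$ solves (\ref{rho}) together with $\rho(t)$, and the two solutions agree at $t_0$. Therefore $\rho(t_0+\pi)=\rho(t_0-\pi)$.

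\medskip
Our main result is the converse.

\medskip
\noindent{\bf Theorem.} {\it Let the frequencies be commensurate, and let $f$ be analytic with $f(0)=0$.
\begin{itemize}
\item[(a)] If $f$ belongs to family (i) or (ii), then (\ref{sys}) is isochronous for every $\mu$.
\item[(b)] If $f$ belongs to neither family, then (\ref{sys}) is isochronous for at most finitely many $\mu$.
\item[(c)] In (b), the only such value is $\mu=0$ if all the frequencies are equal. The same holds for arbitrary commensurate frequencies if $f$ is weighted homogeneous, that is, if $f(s^{c_1}x_1,\dots,s^{c_N}x_N)=sf(x)$ for some real $c_j$ and all $s>0$.
\end{itemize}}

Part (a) has just been shown. The second assertion of (c) follows from (b), because $x_j\to s^{c_j}x_j$ changes $\mu$ into $s\mu$. The first assertion of (c) is proved in Sec.~\ref{sec4}, and (b) in Sec.~\ref{sec6}.

\section{Conditions for periodicity}
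\label{sec3}

Put $z=e^{it}$, $\partial=z\,d/dz$, $\lambda=i\mu$ and $u_j=\alpha_jz^{\omega_j}+\beta_jz^{-\omega_j}$. If $f_n$ is the part of $f$ of degree $n$, Eq.~(\ref{rho}) reads
\begin{equation}
\partial\rho=\lambda\sum_nf_n(u)\rho^{n+1}.\label{abel}
\end{equation}
The Taylor coefficients of the return map are polynomials in $\lambda,\alpha,\beta$. If they vanish for real $u$, they vanish for complex $u$. If they vanish for infinitely many $\mu$, they vanish identically in $\lambda$.

More generally, consider $\partial\rho=g(z,\rho)$, where $g=O(\rho^2)$ is a formal series whose coefficients are Laurent polynomials in $z$. We call this equation a \emph{centre} if its formal return map is the identity. Equivalently, it has a first integral $H=\rho+O(\rho^2)$ with Laurent polynomial coefficients. Substitutions $\rho=\sigma+O(\sigma^2)$ with such coefficients preserve this property.

We write $[z^\Lambda]$ for the coefficient of $z^\Lambda$ and $\langle\cdot\rangle=[z^0]$. Let $Iz^\Lambda=z^\Lambda/\Lambda$ for $\Lambda\ne0$, and $I1=0$. Replacing $H$ by a power series in $H$, we may arrange that $\langle H\rangle=\rho$. Then
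\begin{equation}
H=\rho-I(gH_\rho),\qquad \Theta:=\langle gH_\rho\rangle=0.\label{rec}
\end{equation}
For any $g$, the first equation defines $H$ recursively, and $\partial H+gH_\rho=\Theta$. Thus $\Theta=0$ is necessary and sufficient for a centre. Moreover, the first nonzero term of $\rho(2\pi)-\rho(0)$ is $2\pi i$ times that of $\Theta$.

Write $g$ as a sum of terms $g_*z^\Lambda\rho^{q+1}$, of \emph{frequency} $\Lambda$ and \emph{degree} $q$. Iterating (\ref{rec}) gives a Fourier version of the usual expansion in iterated integrals \cite{Bru},
\begin{equation}
\Theta=\sum(-1)^{s-1}g_1\cdots g_s\,\rho^{1+q_1+\dots+q_s}
\prod_{j=1}^{s-1}\frac{1+q_1+\dots+q_j}{\Lambda_1+\dots+\Lambda_j}.\label{words}
\end{equation}
The sum runs over all \emph{words}, that is, ordered sequences of $s\ge1$ terms whose frequencies have sum zero and nonzero proper partial sums.

As a first application, let $N=1$ and $\mu\ne0$, and let $x^{2j}$ be the lowest even power in $f$. The words formed from the odd part of $f$ sum to zero, by (ii). The only other words of degree $2j$ give a nonzero multiple of $\langle u^{2j}\rangle$. This recovers the fact that a scalar centre has odd $f$.

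From now on $f\ne0$, and $A=f_k$ is its lowest form. We denote a form and its value on $u$ by the same letter. For a centre with $\lambda\ne0$ we have $\langle A\rangle=0$, and we put $W=IA$. The substitution
\begin{equation}
\rho=\sigma(1-k\lambda W\sigma^k)^{-1/k}\label{subs}
\end{equation}
removes $A$ from (\ref{abel}). If $B$ is a form of degree $l=k+d$, it changes $\lambda B\rho^{l+1}$ into
\begin{equation}
\lambda B\sigma^{l+1}(1-k\lambda W\sigma^k)^{-d/k}
=\sum_{n\ge0}C_n\lambda^{n+1}BW^n\sigma^{l+kn+1},\label{Bser}
\end{equation}
where
\begin{equation}
C_n=\frac1{n!}\prod_{j=0}^{n-1}(d+jk)\in\mathbb Z[1/k].\label{Cn}
\end{equation}

We also need one sum of words in closed form. Consider
\[
\partial\rho=g_+z\rho^{q_++1}+g_-z^{1-r}\rho^{q_-+1},\qquad r\ge2 .
\]
Its shortest words are the $r$ orderings of $r-1$ copies of the first term and one copy of the second. Their sum is the leading coefficient of $\Theta$, which is unchanged if we remove the first term as in (\ref{subs}). By (\ref{Bser}) it equals
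\begin{equation}
\frac{g_+^{r-1}g_-}{(r-1)!}\prod_{j=0}^{r-2}\big(q_-+(j-1)q_+\big).\label{prod}
\end{equation}

\section{Oscillators with equal frequencies}
\label{sec4}

Let all $\omega_j=1$, and let (\ref{sys}) be isochronous for one $\mu\neq0$. The motions $u=a\cos t$, $a\in\mathbb R^N$, reduce the problem to the scalar case, so $f$ is odd.

Suppose that $f\ne A$, and let $B$ be the next nonzero form, of degree $l$. Since $k+l$ is even, $f_{k+l}=0$. The words formed from $A$ alone sum to zero, so the coefficient of $\rho^{k+l+1}$ in (\ref{words}) is $\lambda^2(l-k)\langle BW\rangle$. Hence
\begin{equation}
J(A,B):=\int_0^{2\pi}B(u)\Big(\int A(u)\,dt\Big)dt=0\quad\text{for all }u.\label{J}
\end{equation}
We show that this forces $A$ and $B$ to be multiples of powers of one linear form.

Take $u=a\cos t+\theta b\sin t$. Since $J$ is antisymmetric, its coefficient of $\theta$ is
\[
\Big[\frac1lA\,b\cdot\nabla B-\frac1kB\,b\cdot\nabla A\Big]_{x=a}\int_0^{2\pi}\cos^{k+l}t\,dt .
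\]
Therefore $B^k/A^l$ is constant.

Assume that $A$ is not a multiple of a power of a linear form. On a generic complex plane through the origin it then has at least two distinct linear factors. In suitable coordinates on that plane,
\begin{equation}
A=\xi^m\big(\eta^{k-m}+O(\xi)\big),\qquad 0<m<k.\label{plane}
\end{equation}
In particular $k\ge3$. Up to a constant factor, $B=\xi^{m'}(\eta^{l-m'}+O(\xi))$, where $m'/l=m/k=:\chi$. Put $\eta=\cos t$ and $\xi=\epsilon(\cos t+\theta\sin t)$, and keep the lowest order in $\epsilon$.

Let $J_{ij}$ be the value of the integral (\ref{J}) for the pair $\cos^{k-i}t\sin^it$, $\cos^{l-j}t\sin^jt$. With $s=k+l$, and in units of $(s-1)^{-1}\int_0^{2\pi}\cos^st\,dt$,
\[
J_{30}=-\frac{2s+k-2}{k(k-2)},\quad J_{21}=\frac1l,\quad
J_{12}=-\frac1k,\quad J_{03}=\frac{2s+l-2}{l(l-2)} .
\]
The coefficient of $\theta^3$ is therefore
\begin{equation}
\sum_{i+j=3}\binom mi\binom{m'}jJ_{ij}
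=\frac{2s(k-l)}{3(k-2)(l-2)}\,\chi(1-\chi)(1-2\chi).
\end{equation}
This is nonzero, because $0<\chi<1$ and $k$ is odd. The contradiction shows that $A\propto L^k$ and $B\propto L^l$ for a linear form $L$.

Now suppose that all forms of $f$ of degree less than $n$ are multiples of powers of $L$. Their words sum to zero, by (ii). The coefficient of $\rho^{k+n+1}$ then gives $J(A,f_n)=0$, and so $f_n\propto L^n$. By induction $f=\phi(L)$ with $\phi$ odd. This proves the theorem for equal frequencies.

\section{Resonances of high order}
\label{sec5}

In this section and the next, (\ref{abel}) is a centre identically in $\lambda,\alpha,\beta$. We regard $\alpha,\beta$ as indeterminates and put $K=\mathbb C(\alpha,\beta)$.

Define the \emph{excess} of a term proportional to $\lambda^s\rho^{q+1}$ to be $q-ks$. It is additive in words and under substitutions. The form $f_n$ contributes terms of excess $n-k$, and (\ref{subs}) has excess zero.

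Below we remove a part $f^0$ of $f$, containing $A$, by a change of variable. If $B$ is the lowest form of $f-f^0$ and has degree $l=k+d$, the new equation will have the following property: \emph{all terms have excess at least $d$, and those of excess $d$ are given by (\ref{Bser}).} A word of excess $rd$ then has at most $r$ terms. If it has exactly $r$, they all come from (\ref{Bser}). For $r=1$ we obtain the moment conditions
\begin{equation}
\langle BW^n\rangle=0,\qquad n=0,1,2,\dots\label{mom}
\end{equation}

For $r\ge2$ we eliminate the shorter words, which involve the unknown higher forms of $f$, by means of a large prime $p$. Let $R\subset K$ be a finitely generated ring, independent of $p$. We take it to contain $\alpha,\beta$, the coefficients of $f$ up to degree $k+rd$, and the finitely many fixed nonzero quantities used below, together with their inverses. Let $R_p$ be obtained from $R$ by inverting all integers prime to $p$. Congruences will be taken modulo $pR_p$.

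For large $p$, \emph{no unit of $R_p$ is congruent to zero}. Indeed, the Nullstellensatz gives a homomorphism from $R$ to a number field. The images of the generators are integral at the primes above $p$ when $p$ is large, so $p$ is not invertible in $R_p$.

Consider the part of $\Theta$ of excess $rd$ with a fixed power of $\lambda$ of size $O(p)$, and suppose that the terms involved have coefficients in $R_p$. Each factor $\Lambda_1+\dots+\Lambda_j$ in (\ref{words}) is $O(p)$, so $p$ divides it at most once. After multiplication by $p^{r-1}$, only words with $r-1$ such factors divisible by $p$ survive. We conclude:
\begin{equation}
\begin{minipage}{0.82\linewidth}
\it The sum of the words of $r$ terms from (\ref{Bser}), all of whose frequencies are divisible by $p$, is congruent to zero after multiplication by $p^{r-1}$.
\end{minipage}\label{rule}
\end{equation}

To evaluate these terms, let $M$ be the highest exponent of $z$ in $W$. The lowest is then $-M$. Write $W=w_+z^M\hat W$ with $\hat W=1+O(1/z)$, and define by expansion at infinity
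\[
b^+_\nu=[z^\nu]\,B\hat W^{-\nu/M}.
\]
Define $w_-$ and $b^-_\nu$ in the same way from $W(1/z)$ and $B(1/z)$. For fixed $\nu$, the coefficient $[z^\nu]B\hat W^n$ is a polynomial in $n$. Hence, for bounded $\nu$ and large $p$,
\begin{equation}
[z^{\pm\Lambda}]\,BW^n\equiv w_\pm^n\,b^\pm_\nu
\qquad\text{if}\quad \Lambda=nM+\nu\equiv0 .\label{cong}
\end{equation}

The quantities $b^\pm_\nu$ describe the function $\varphi=B/A$ at the roots of $W(z)=c$. For large $c$ there are $M$ \emph{outer} roots $z_j^+$ near infinity and $M$ \emph{inner} roots $z_j^-$ near zero. In the coordinate $\zeta=z\hat W^{1/M}$ we have $W=w_+\zeta^M$, and the residue formula gives $B\,dz/z=\sum b^+_\nu\zeta^\nu d\zeta/\zeta$. Dividing by $dW=A\,dz/z$, and arguing likewise at $z=0$, we find
\begin{equation}
\varphi(z_j^\pm)=\pm\frac1{Mc}\sum_\nu b_\nu^\pm\,e^{2\pi ij\nu/M}(c/w_\pm)^{\nu/M}.\label{puis}
\end{equation}
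Consequently
\begin{equation}
S^\pm_{\nu_0}:=\sum_{\nu\in\nu_0+M\mathbb Z}b^\pm_\nu(c/w_\pm)^{\nu/M}
=\pm c\sum_{j=0}^{M-1}e^{-2\pi ij\nu_0/M}\varphi(z_j^\pm).\label{S}
\end{equation}
These formulas remain valid if the exponents of $B$ lie in $\nu_0+\mathbb Z$ with $\nu_0$ rational. The roots are then regarded as points of the $t$ plane.

\section{Oscillators with arbitrary commensurate frequencies}
\label{sec6}

We now prove part (b) of the theorem. There are two cases, according to the lowest form $A$.

\medskip
\noindent{\bf Case 1 -- $A$ is not a multiple of a power of a normal mode.}
We show that $f=A$. Suppose otherwise, take $f^0=A$, and apply (\ref{subs}). Let $D$ be the greatest common divisor of the exponents of $z$ in $W$.

If $x_j$ occurs in $A$, two of these exponents differ by $2\omega_j$. Hence $D\mid2\omega_j$ and $M\ge kD/2$. Equality would force all these $\omega_j$ to equal $D/2$ and, since $D\mid M$, would force $k$ to be even. Then $A$ would be resonant. If $k=1$, the equality $M=D$ would make $A$ a normal mode. Therefore
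\begin{equation}
M>kD/2,\qquad M>D.\label{MD}
\end{equation}

\smallskip
\noindent\emph{Step 1: an irreducible form.} We claim that, for any form $A$ which is not a multiple of a power of a normal mode,
\[
F_A(\tau)=\int_0^\tau A(u(t))\,dt
\]
is an irreducible form in $\alpha,\beta$ for all small $\tau\ne0$.

We first show that, for $m,n\ge1$, the form
\[
F_{m,n}(a_1,a_2,v)=\int_0^1(a_1+sv)^m(a_2+sv)^n\,ds
\]
is irreducible. The polynomial $P(X)=\int_0^Xs^m(1+s)^nds$ has two critical points, with distinct critical values. Its monodromy group is transitive on $m+n+1$ letters and is generated by an $(m+1)$-cycle and an $(n+1)$-cycle. These cycles share exactly one letter.

Fix a letter moved only by the second cycle. Among the conjugates of the first cycle by powers of the second, those that fix this letter act transitively on all the other letters. The group is thus doubly transitive, which means that $(P(X)-P(Y))/(X-Y)$ is irreducible. With $\Delta=a_2-a_1$,
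\[
F_{m,n}(a_1,a_2,1)=\Delta^{m+n}\,\frac{P(X)-P(Y)}{X-Y},\qquad
X=\frac{a_1+1}\Delta,\quad Y=\frac{a_1}\Delta .
\]
This substitution is an isomorphism between $\{\Delta\ne0\}$ and $\{X\ne Y\}$. Neither $v$ nor $\Delta$ divides $F_{m,n}$, so $F_{m,n}$ is irreducible.

The reducible forms of a given degree, together with zero, make up a closed set. They also remain reducible or zero when forms of a common positive degree are substituted for the variables. It is therefore enough to obtain some $F_{m,n}$ from $F_A(\tau)$, as $\tau\to0$, by such substitutions and limits.

Suppose that $A$ is not a multiple of a power of a linear form. With $u(0)=a$ and $\dot u(0)=b/\tau$, we have $F_A/\tau\to\int_0^1A(a+sb)\,ds$. In the plane (\ref{plane}) choose the line $a+sb$ to be $\xi=\epsilon(a_1+sv)$, $\eta=a_2+sv$. Dividing by $\epsilon^m$ and letting $\epsilon\to0$ gives $F_{m,k-m}$.

Suppose instead that $A\propto L^k$, where $L$ contains at least two frequencies. Then $L(u(t))$ is the general solution of a linear equation with constant coefficients of order at least four. By rescaling its initial data, we can make $L(u(\tau s))$ tend to any quadratic polynomial $Q(s)$. This yields $\int_0^1Q^kds$, and the substitution $Q=(a_1+sv)(a_2+sv)$ gives $F_{k,k}$. The claim follows.

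\smallskip
\noindent\emph{Step 2: linear relations between the values of $\varphi$.} For $z=e^{i\tau}$ we have $W(z)-W(1)=iF_A(\tau)$. By Step 1 this is irreducible as a polynomial in $\alpha,\beta$ over $\mathbb C(z)$. Its coefficients are multiples of $z^\Lambda-1$, with $\Lambda$ running over the exponents of $W$. Gauss's lemma gives
\begin{equation}
W(z)-W(1)=(z^D-1)E,\label{E}
\end{equation}
where $E$ is irreducible both in $\mathbb C[\alpha,\beta,z^{\pm1}]$ and in $K[z^{\pm1}]$.

The time shift $\alpha_j\to\alpha_jz_1^{\omega_j}$, $\beta_j\to\beta_jz_1^{-\omega_j}$ is an automorphism of $K(z_1)$. It shows that $(W(z)-W(z_1))/(z^D-z_1^D)$ is irreducible over $K(z_1)$. Since $M>D$, this quotient has a root $z=e^{2\pi i/M}z_1+\cdots$ in $K((1/z_1))$. That field is linearly disjoint over $K$ from the algebraic closure $\bar K$. Hence the quotient remains irreducible over $\bar K(z_1)$.

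Let $G$ be the Galois group of $W(z)=c$ over $\bar K(c)$. We have shown that the stabilizer of a root has exactly $D+1$ orbits on the $2M$ roots. The permutation representation of $G$ on vectors $(v_z)$ over $\bar K$ therefore has a commutant of dimension $D+1$. For $j$ modulo $D$, put
\[
V_j=\{v:\ v_{\varepsilon z}=\varepsilon^{-j}v_z\ \text{whenever}\ \varepsilon^D=1\}.
\]
Split $V_0$ into the constant vectors and the space $V_0'$ of vectors with sum zero. We obtain $D+1$ nonzero invariant subspaces, which must therefore be irreducible and pairwise nonisomorphic.

The \emph{relations}, that is, the vectors with $\sum_zv_z\varphi(z)=0$, form an invariant subspace. This subspace is consequently a sum of some of the $D+1$ pieces. Let $B^{(j)}$ be the part of $B$ whose exponents are congruent to $j$ modulo $D$. If $V_j$ consists of relations, then $B^{(j)}=0$.

\smallskip
\noindent\emph{Step 3: $B=B^{(0)}$.} Suppose not, and let $h$ be the least positive integer with $B^{(h)}\ne0$. The symmetry $\alpha\leftrightarrow\beta$, $z\to1/z$ shows that $B^{(-h)}\ne0$ and $h\le D/2$. Fix $\nu_0\in h+M\mathbb Z$ larger than all exponents of $B$.

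The series $S^+_{\nu_0}$ and $S^-_{\nu_0}$ are linearly independent over $\bar K$. Otherwise (\ref{S}) would give a nonzero relation in $V_h+V_{-h}$, which Step 2 excludes. Thus the sequences
\[
P_j=w_+^j\,b^+_{\nu_0-jM},\qquad Q_j=w_-^j\,b^-_{\nu_0-jM},\qquad j\ge0,
\]
are linearly independent. Their span has a basis whose first nonzero entries occur at positions $i_0<j_0$. Among the minors $P_iQ_j-P_jQ_i$ with $i<j$ and $i+j=i_0+j_0$, the one with $(i,j)=(i_0,j_0)$ is nonzero and all others vanish.

By Dirichlet's theorem there are arbitrarily large primes $p$ in $1+M\mathbb Z$. Put $n_0=(hp-\nu_0)/M$. We apply (\ref{rule}) with $r=2$ to the words containing $2n_0+i_0+j_0$ factors $W$ in total. Their two frequencies are $\pm h'p$ with $h'>0$. The case $h'<h$ does not occur, because $B^{(h')}=0$. The case $h'>h$ would need at least $2(h+1)p/M-O(1)$ factors $W$, which is too many. Hence $h'=h$, and (\ref{words}) and (\ref{cong}) give
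\begin{equation}
\frac kh\,(j_0-i_0)\,C_{n_0+i_0}C_{n_0+j_0}\,(w_+w_-)^{n_0}
\big(P_{i_0}Q_{j_0}-P_{j_0}Q_{i_0}\big)\equiv0.\label{c1}
\end{equation}
By (\ref{MD}) we have $kh<M$. For large $p$, all factors of the numerators and denominators of these $C_n$ in (\ref{Cn}) are therefore positive integers smaller than $p$. The left side of (\ref{c1}) is a unit of $R_p$, a contradiction.

\smallskip
\noindent\emph{Step 4: the moment conditions.} Since $\langle BW^n\rangle=w_+^nb^+_{-nM}$, Eqs.~(\ref{mom}) and (\ref{S}) show that $\sum_j\varphi(z_j^+)$ is a polynomial in $c$. It is thus fixed by $G$. Subtracting a conjugate sum, taken over a different set of roots, we obtain a nonzero relation in $V_0'$. So all of $V_0'$ consists of relations.

Together with Step 3, this shows that $\varphi$ has the same value at all roots. Hence $\varphi$ is a rational function of $W$ over $\bar K$. It is a polynomial in $W$, because $\varphi\,dW=B\,dz/z$ has no poles except $z=0,\infty$. Then $IB$ is also a polynomial in $W$, and $E$ in (\ref{E}) divides $(IB)(z)-(IB)(1)$.

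It follows that $F_A(\tau)$ divides $F_B(\tau)$ for small $\tau\neq0$. As $l>k$, Step 1 applied to $B$ gives $B\propto L^l$ for a normal mode $L$. The nonzero form $F_B$ then depends only on $L(\alpha)$ and $L(\beta)$, and so does its factor $F_A$. Since $F_A/\tau\to A(\alpha+\beta)$, we get $A\propto L^k$, contrary to the assumption of Case 1. Hence $f=A$, and $f$ belongs to family (i).

\medskip
\noindent{\bf Case 2 -- $A$ is a multiple of a power of a normal mode.}
A linear change among variables of equal frequency preserves the form of (\ref{sys}), so we may take $A\propto x_1^k$. The scalar case shows that $f^0=f(x_1,0,\dots,0)$ is odd. In particular $k$ is odd. We show that $f=f^0$.

Suppose otherwise. Take $\omega_1$ as the unit of frequency, so that $M=k$ and the other frequencies are rational. Their denominators are units of $R_p$ for large $p$. We restrict attention to the complex motions
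\[
u_1=\alpha_1 z+\beta_1 z^{-1},\qquad u_j=\beta_jz^{-\omega_j}\quad(j\ge2).
\]

To remove $f^0$, first apply (\ref{subs}). Then take as the new variable the first integral (\ref{rec}) of the transformed equation for $f^0$. This integral differs from $\sigma$ by terms of positive excess, so the new equation has the property required in Sec.~\ref{sec5}. The only new denominators are the frequencies $i-j$ of monomials $\alpha_1^i\beta_1^j$. Thus, up to excess $rd$, all terms of degree less than $p$ in each of $\alpha_1$ and $\beta_1$ have coefficients in $R_p$.

Among the monomials $x_1^ax_2^{m_2}\cdots x_N^{m_N}$ of $B$, choose the one for which $(m_2,\dots,m_N)$ is lexicographically largest. Then $a<l$ and $\kappa=\sum_{j\ge2}m_j\omega_j>0$. Let $r$ be the denominator of $\kappa$. We extract the coefficient of $\prod_{j\ge2}\beta_j^{rm_j}$. Words of $r$ terms from (\ref{Bser}) contribute to it only through the chosen monomial. In these words we may therefore take, up to a nonzero constant,
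\[
B=u_1^az^{-\kappa}.
\]

If $r=1$, put $u_1=\sin t$. Then $W$ is a multiple of a real even function which is strictly monotone on $[0,\pi]$. By the Weierstrass theorem, (\ref{mom}) forces $e^{-i\kappa t}\sin^at$ to be odd. This is false for $\kappa\ne0$. From now on $r\ge2$.

\smallskip
\noindent\emph{Step 1: none of the series $S^\pm_{\nu_0}$, $\nu_0\in\mp\kappa+\mathbb Z$, vanishes.} Since $\hat W$ is a polynomial in $z^{-2}$,
\begin{equation}
b^\pm_\nu\ne0\quad\text{implies}\quad \nu\in\{a\mp\kappa,\ a\mp\kappa-2,\ a\mp\kappa-4,\dots\}.\label{supp}
\end{equation}
The two sets are disjoint, because $\kappa\notin\mathbb Z$.

Again put $u_1=\sin t$, and rescale $W$ to be real for real $t$. Its maximum $c^*$ is attained at a single point $t^*$ modulo $2\pi$, where $W-c^*$ has a zero of even order $k+1$. Its only other critical value is $-c^*$. For real $c>c^*$, the outer roots lie in the lower half of the $t$ plane and the inner roots in the upper half.

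Suppose that $S^+_{\nu_0}=0$. Continue the identity (\ref{S}) along the real axis towards $c^*$, once around $c^*$, and back. The $k+1$ roots near $t^*$ move one step around $t^*$, so exactly one outer root becomes an inner root. We obtain a linear relation between outer values of $\varphi$ and exactly one inner value, whose coefficient is nonzero. By (\ref{puis}) and (\ref{supp}), inner and outer values involve different powers of $c$. The inner value must then vanish identically, which is absurd. The same argument applies to $S^-_{\nu_0}$.

\smallskip
\noindent\emph{Step 2: a nonzero periodicity condition.} Let $p$ be a large prime in a fixed residue class modulo $kr$, chosen so that $p/r\in-\kappa+\mathbb Z$. Such primes exist by Dirichlet's theorem. By Step 1 there are largest numbers
\[
\nu_+\in\frac pr+k\mathbb Z,\qquad \nu_-\in\frac{(r-1)p}r+k\mathbb Z
\]
with $b^\pm_{\nu_\pm}\ne0$. They do not depend on $p$. Define integers $n_\pm$ and $T$ by
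\[
kn_+=\frac pr-\nu_+,\qquad kn_-=\frac{(r-1)p}r-\nu_-,\qquad T=(r-1)n_++n_- .
\]
Consider the coefficient of $\lambda^{T+r}\prod_{j\ge2}\beta_j^{rm_j}$ in the part of $\Theta$ of excess $rd$. Its degrees in $\alpha_1$ and $\beta_1$ have sum $kT+ra$ and difference $r\kappa$. Both equal $(r-1)p/r+O(1)$ and are less than $p$, so (\ref{rule}) applies.

The terms of a surviving word have frequencies $h_jp/r$, where $h_j\in1+r\mathbb Z$ and $h_1+\dots+h_r=0$. A term with $n$ factors $W$ has frequency at most $kn+O(1)$ in absolute value. As $kT=2(r-1)p/r+O(1)$, it follows that $\sum|h_j|\le2(r-1)$. Hence one $h_j$ equals $1-r$ and all the others equal $1$.

The same estimate shows that each term has $n_\pm+O(1)$ factors $W$, with the sign of $h_j$. By (\ref{cong}) and the maximality of $\nu_\pm$, a term with fewer than $n_\pm$ factors is congruent to zero. Since the total is $T$, each term has exactly $n_\pm$ factors. Its degree is $q_\pm=l+kn_\pm\equiv\delta_\pm$, where $\delta_\pm=l-\nu_\pm$. Now (\ref{prod}) and (\ref{rule}) give
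\begin{equation}
\big(C_{n_+}w_+^{n_+}b^+_{\nu_+}\big)^{r-1}\,C_{n_-}w_-^{n_-}b^-_{\nu_-}
\prod_{j=0}^{r-2}\big(\delta_-+(j-1)\delta_+\big)\equiv0.\label{c2}
\end{equation}

The product is a rational number independent of $p$, and none of its factors vanishes:
\begin{itemize}
\item For $j=0$ the factor is $\nu_+-\nu_-$, and the two sets in (\ref{supp}) are disjoint.
\item For $j=1$ it is $l-\nu_-$, which is not an integer.
\item For $j\ge2$ it is positive, since (\ref{supp}) gives $\delta_+\ge l-a+\kappa>0$ and $\delta_++\delta_-\ge2(l-a)>0$.
\end{itemize}
Moreover $d+kn_\pm<p$ for large $p$, so the $C_{n_\pm}$ are units. The left side of (\ref{c2}) is therefore a unit of $R_p$, a contradiction. Hence $f=f^0$, and $f$ belongs to family (ii).

\medskip
We have shown that isochronicity for infinitely many $\mu$ places $f$ in one of the two families. This completes the proof of the theorem.

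\section{Solvable and almost integrable systems}
\label{sec7}

The theorem explains the special position of the couplings (\ref{known}). Suppose that one $f$, with $\mu=1$, is isochronous for \emph{every} commensurate set of frequencies. A common rescaling of the frequencies is equivalent to a change of $\mu$. Taking distinct frequencies, we see that $f$ is a form or an odd function of one coordinate. A monomial containing two or more variables is resonant for some frequencies, and an even power is always resonant. Hence the couplings that work for all commensurate frequencies are exactly (\ref{known}) with $q$ odd and the functions $\phi(x_j)$ with $\phi$ odd.

Next consider the natural extension $f=\sum_j\gamma_jx_j^{q_j}$ of (\ref{known}). It is weighted homogeneous, so part (c) applies. For any commensurate frequencies and any $\mu\ne0$, it is isochronous if and only if the exponents that occur are all equal and odd.

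Finally, the almost integrable example of \cite{source} is $f=x_1+x_1x_2+x_2^3$, for which a numerically computed periodic orbit was presented at $(\omega_1,\omega_2)=(1,2)$ and $\mu=1$. This $f$ belongs to neither family, and here the obstruction appears at low order. For $u_1=a_1\sin t$ and $u_2=a_2\sin(2t+\delta)$, Eq.~(\ref{words}) gives
\begin{equation}
\rho(2\pi)=\rho(0)-\frac\pi2\,a_1^2a_2\cos\delta\;\rho(0)^4+O\big(\rho(0)^5\big).
\end{equation}
The system may have particular periodic orbits, but it is not isochronous. Since $f$ has zero mean along every $u$, the example also shows that the criterion of \cite{Parkavi} is not sufficient for inhomogeneous couplings.

\section{Conclusion}
\label{sec8}

We have determined the analytic couplings that make the Li\'enard type system (\ref{sys}) isochronous at every coupling strength, for any number of oscillators and any commensurate frequencies. They are the nonresonant forms and the odd functions of one normal mode. Every other coupling has nonperiodic solutions of arbitrarily small initial amplitude, except possibly at finitely many strengths.

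For equal frequencies and for weighted homogeneous couplings we have excluded all nonzero exceptional strengths. We have not decided whether such strengths exist in the remaining cases, and we know of no example. Quasiperiodic motion with incommensurate frequencies, and systems with a different function $f_j$ for each oscillator, are not covered by our results.

\end{document}
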